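\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathcal P}}
\newcommand\e{{\mathbf e}}
\newcommand\ev[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Edge polytopes with the most facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran and Ziegler showed that the largest number $f(d)$ of facets of a $d$-dimensional edge polytope lies between $4^{\lfloor d/3\rfloor}$ and $2^d+d$. We prove that $f(d)=\Theta(4^{d/3})$. For all $d\ge 10^5$ we determine $f(d)$ exactly and show that a unique graph attains it. The main tool is an analogue of the Moon--Moser theorem.
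\end{abstract}
\maketitle

\section{Introduction}

To a simple graph $G$ with vertices $1,\dots,n$ one associates its \emph{edge polytope}
\[
\PP(G)=\operatorname{conv}\{\e_i+\e_j: ij\in E(G)\}\subseteq\RR^n .
\]
The facets of these $0/1$-polytopes were described by Ohsugi \& Hibi \cite{OH} and by Villarreal \cite{Vil} (see Theorem~\ref{thm:OH}). Their extremal theory was begun by Tran \& Ziegler \cite{TZ}, and continued for the number of edges by Hibi et al.~\cite{HMOS}. General $0/1$-polytopes can have superexponentially many facets \cite{BP}. In contrast, the maximal number $f(d)$ of facets of a $d$-dimensional edge polytope satisfies
\[
4^{\lfloor d/3\rfloor}<f(d)\le 2^d+d
\]
by \cite[Section~5]{TZ}. The lower bound comes from windmills, that is, from copies of $K_4$ glued at one vertex.

In this paper we close the exponential gap (Theorem~\ref{thm:main}). We prove that
\begin{enumerate}
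\item $\frac54\,4^{(d-1)/3}\le f(d)-(d+1)<\frac54\,4^{d/3}$ for all $d\ge3$;
\item for all $d\ge10^5$,
\[
f(d)=d+1+\begin{cases}4^k&\text{if }d=3k,\\ 5\cdot4^{k-1}&\text{if }d=3k+1,\\ 2\cdot 4^k&\text{if }d=3k+2;\end{cases}
\]
\item for these $d$ the extremal graph is unique. It is the windmill if $3\mid d$, and a windmill with one blade of a different size otherwise.
\end{enumerate}
Some restriction on $d$ is necessary in (2), since the formula fails for $d=5$ and $d=7$. We do not determine the full set of exceptions.

We comment on related work. Most facets of $\PP(G)$ come from independent sets that we call \emph{basic}. They include the maximal independent sets, whose largest possible number was found by Moon \& Moser \cite{MM}, and for connected graphs by F\"uredi \cite{Fur} and Griggs et al.~\cite{GGG}. In turn, basic sets are among the ``complete extensions'' of argumentation theory. Ulbricht \cite{Ulb} proved that there are $O(3^{n/2})$ of those. This implies $f(d)=O(3^{d/2})$, which is the best upper bound that we could extract from the literature. His bound is attained by perfect matchings, so a proof of $O(4^{d/3})$ needs a further idea. Ours is to record the presence of odd cycles by loops, and to count a vertex with a loop as half a vertex. Weighting vertices in a branching argument is the ``measure and conquer'' method of Fomin et al.~\cite{FGK}. Branching at a vertex of minimum degree follows Wood's proof \cite{Wood} of the Moon--Moser theorem.

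There are three further sections and an appendix. Section~\ref{sec:prelim} introduces basic sets and the reduction steps by which we count them. In Section~\ref{sec:basic} we find the simple graphs with the most basic sets, and show that all other graphs fall short by a definite margin. Section~\ref{sec:facets} applies this to facets. The inequality for graphs with loops, on which everything rests, is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Our graphs are finite and have no multiple edges, but they may have loops. A vertex is \emph{looped} or \emph{plain} according to whether it carries a loop, and a graph is \emph{simple} if all its vertices are plain. Independent sets contain no looped vertices, and a graph with a loop is not bipartite. We write $u\sim v$ if $u$ and $v$ are distinct and adjacent, and then call them neighbors. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$.

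Edge polytopes are taken only of simple graphs without isolated vertices. If such a graph is connected and has $n$ vertices, then its edge polytope has dimension $n-2$ if the graph is bipartite, and $n-1$ otherwise (see \cite{OH}).

\begin{definition}
An independent set $A$ of $G$, possibly empty, is \emph{basic} if the subgraph induced by
\[
R=R(A):=V(G)\setminus N[A]
\]
has no bipartite component. The number of basic sets is $\phi(G)$. A non-empty basic set $A$ is \emph{fundamental} if the edges between $A$ and $N(A)$ form a connected graph on $N[A]$. A vertex $i$ is \emph{regular} if $G-i$ has no bipartite component.
\end{definition}

\begin{theorem}[{Ohsugi \& Hibi \cite[Theorem 1.7]{OH}}]\label{thm:OH}
Let $G$ be a connected simple graph with at least two edges.
\begin{enumerate}
\item[(i)] If $G$ is not bipartite, then the facets of $\PP(G)$ are defined by the inequalities $x_i\ge0$ with $i$ regular, and $\sum_{i\in N(A)}x_i\ge\sum_{i\in A}x_i$ with $A$ fundamental.
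\item[(ii)] If $G$ is bipartite and $V_1$ is one of its color classes, then every facet is defined by some $x_i\ge0$, or by $\sum_{i\in N(A)}x_i\ge\sum_{i\in A}x_i$ for some $\emptyset\ne A\subsetneq V_1$.
\end{enumerate}
\end{theorem}

In (i) the polytope spans the hyperplane $\sum x_i=2$, so different inequalities give different facets.

Throughout we put
\[
t=2^{-1/3},\qquad \lambda=t^{-2}=4^{1/3}.
\]
All numerical estimates below can be checked from $t=0.793700\ldots$, $t^2=0.629960\ldots$ and $t^3=\frac12$. Give each plain vertex \emph{weight} $2$ and each looped vertex weight $1$. Let $w(G)$ be the total weight, and set
\[
\rho(G)=t^{w(G)}\phi(G).
\]
Thus $\rho(G)=\phi(G)/\lambda^n$ for a simple graph on $n$ vertices. Both $\phi$ and $\rho$ are multiplicative under disjoint union. For a plain vertex $v$, we denote by $D(v)$ the total weight of its neighbors.

\begin{example}\label{ex:small}
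Let $B$ consist of two disjoint triangles joined by an edge. The graphs $K_2,K_3,K_4,B$ have $2,4,5,13$ basic sets, so
\[
\rho(K_2)=t,\qquad\rho(K_3)=1,\qquad\rho(K_4)=5t^8=0.7874\ldots,\qquad\rho(B)=\tfrac{13}{16}.
\]
\end{example}

\begin{example}\label{ex:cycle}
Every non-empty basic set of the cycle $C_n$ is a maximal independent set. A simple graph on $n$ vertices has at most $3^{n/3}$ of these \cite{MM}. Hence $\rho(C_n)\le(3/4)^{n/3}+(1/4)^{n/3}$. This is at most $1$ for $n\ge3$, and less than $0.72$ for $n\ge5$. Also $\rho(C_4)=2t^8$.
\end{example}

For a condition $E$, let $\ev{E}$ be $t^{w(G)}$ times the number of basic sets $A$ of $G$ that satisfy $E$. We estimate these quantities as follows.

\begin{lemma}\label{lem:step}
Suppose that $E$ implies
\[
S\subseteq A,\qquad X\subseteq N(A),\qquad K\subseteq R,\qquad L\cap A=\emptyset
\]
for fixed vertex sets $S,X,K,L$. Let $G'$ arise from $G$ by deleting $N[S]\cup X\cup K$ and putting a loop on every remaining vertex of $L\cup N(K)$. Then
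\[
\ev{E}\le t^{w(G)-w(G')}\rho(G').
\]
\end{lemma}

\begin{proof}
If $A$ satisfies $E$, then $A\setminus S$ is independent in $G'$. The vertices of $G'$ outside its closed neighborhood are those of $R\setminus K$. A component of $G[R\setminus K]$ either is a component of $G[R]$, or contains a vertex of $N(K)$, which is looped in $G'$. So $A\setminus S$ is basic in $G'$, and it determines $A$.
\end{proof}

We call the passage from $G$ to $G'$ a \emph{step}, and say that it \emph{saves} $k$ if $w(G)-w(G')\ge k$. Deleting a plain vertex saves $2$, deleting a looped vertex saves $1$, and putting a loop on a plain vertex saves $1$. For instance, for a plain vertex $v$ the condition $v\in A$ saves $2+D(v)$, and $v\notin A$ saves $1$.

Theorem~\ref{thm:loops} of the appendix states that $\rho\le1$ for all graphs. Consequently
\begin{equation}\label{eq:save}
\ev{E}\le t^k\quad\text{whenever $E$ saves $k$.}
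\end{equation}

\section{Graphs with many basic sets}\label{sec:basic}

For $n\ge2$ let $H_n$ be the $n$-vertex graph whose components are triangles, except for one $K_4$ if $n\equiv1$ and one $K_2$ if $n\equiv2\pmod 3$. Put $m(n)=\phi(H_n)$. Then
\[
m(3k)=4^k,\qquad m(3k+1)=5\cdot4^{k-1},\qquad m(3k+2)=2\cdot4^k,
\]
and in all cases
\begin{equation}\label{eq:m}
m(n)\ge5t^8\lambda^n=\tfrac54\lambda^{n-1}.
\end{equation}

\begin{theorem}\label{thm:connected}
Every connected simple graph $G$ other than $K_2,K_3,K_4$ and $B$ satisfies $\rho(G)\le0.786$.
\end{theorem}

The constant is just below $\rho(K_4)$. This gives the following consequence, which we record first.

\begin{corollary}\label{cor:stable}
A simple graph $H$ on $n\ge2$ vertices has at most $m(n)$ basic sets. If $H\not\cong H_n$, then $\phi(H)\le m(n)-0.001\,\lambda^n$.
\end{corollary}

\begin{proof}
Let $H\not\cong H_n$. Then some component is not a triangle. If there are two such components, then $\rho(H)\le(13/16)^2<0.786$. If there is only one, then it is neither $K_2$ nor $K_4$. So either $\rho(H)\le0.786$, or $\rho(H)=13/16$ and $\rho(H_n)=1$. Now use $\rho(H_n)>0.787$.
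\end{proof}

\begin{remark*}
By the standard description of half-integral vertices (cf.~\cite{NT}), the basic sets of a simple graph correspond to the vertices of its fractional vertex cover polyhedron $\{z\ge0: z_u+z_v\ge1\text{ for }u\sim v\}$. Here $z$ equals $0$, $1$, $\frac12$ on $A$, $N(A)$, $R$. Thus $m(n)$ is also the maximal number of vertices of such a polyhedron in $\RR^n$.
\end{remark*}

The proof of Theorem~\ref{thm:connected} uses two refinements of \eqref{eq:save}.

\begin{lemma}\label{lem:path}
In Lemma~\ref{lem:step}, suppose that $G$ is simple, that $K$ induces a path, and that $j$ vertices are deleted. Then $\ev{E}\le t^{2j+2}$.
\end{lemma}

\begin{proof}
We may take $L=\emptyset$. A path is bipartite, so for every $A$ satisfying $E$ some vertex of $N(K)$ lies in $R$. This vertex is not deleted. If at least two vertices of $N(K)$ are not deleted, then their loops save $2$. If there is only one, then it always lies in $R$, and adding it to $K$ saves $2$.
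\end{proof}

\begin{lemma}\label{lem:loop}
Suppose that every plain vertex of $G$ has at least three neighbors, and that some looped vertex $x$ has one or two plain neighbors. Then $\rho(G)<0.949$.
\end{lemma}

\begin{proof}
For every plain vertex $s$, the condition $s\in A$ saves $5$. If $s$ has no plain neighbor, then $s\notin A$ forces $s\in R$. If $s$ is the only plain neighbor of $x$, then $s\notin A$ forces $x\in R$. Either conclusion saves $2$, and gives $\rho(G)\le t^5+t^2<0.945$.

So we may assume that $x$ has two plain neighbors $s,s'$ with $4\le D(s)\le D(s')$. Consider the three possibilities $s\in A$; $s'\in A$ and $s\notin A$; and $x\in R$. They save $6$, $7$, $3$, unless $s\sim s'$ and $D(s)=D(s')=4$. In that case $s$ and $s'$ have no further plain neighbors, so $x\in R$ forces $s,s'\in R$, and the savings are $6$, $6$, $5$. Finally $2t^6+t^5<t^6+t^7+t^3<0.949$.
\end{proof}

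\begin{proof}[Proof of Theorem~\ref{thm:connected}]
We use induction on the number $n$ of vertices. As $\rho(K_1)=t^2$, we may assume $n\ge3$. By induction and Example~\ref{ex:small}, every smaller simple graph has $\rho\le13/16$, unless it is a (possibly empty) disjoint union of triangles. Call a vertex $v$ \emph{special} if $G-N[v]$ is such a union. For $v$ of degree $k$ we have
\begin{align*}
&\ev{v\in A}\le t^{2k+2}\quad\text{and}\quad\ev{v\in R}\le t^{k+2}&&\text{always,}\\
&\ev{v\in A}\le\tfrac{13}{16}\,t^{2k+2}&&\text{if $v$ is not special,}\\
&\ev{v\in R}\le t^{2k+2}&&\text{if $v$ is special.}
\end{align*}
The last bound holds because $v\in R$ makes $A$ an independent set of $G-N[v]$, and for special $v$ there are $\lambda^{n-k-1}$ of these. In particular, $\ev{v\in A}<0.128$ if $k\ge4$, or if $k=3$ and $v$ is not special.

For any $v$, either $A$ meets $N[v]$ or $v\in R$. We distinguish cases according to the minimum degree $\delta$.

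\medskip
\noindent\emph{Case 1: $\delta\ge4$.}
Here $\rho(G)\le(\delta+1)t^{2\delta+2}+t^{\delta+2}\le5t^{10}+t^6<0.747$.

\medskip
\noindent\emph{Case 2: $\delta=1$.}
Let $u$ be the only neighbor of $v$, and let $k=\deg u\ge2$. Either $v\in A$, or $u\in A$, or $u,v\in R$. The last condition saves $k+3$. If $k\ge4$, then $\rho(G)\le t^4+t^{10}+t^7<0.695$.

If $k\in\{2,3\}$, then $u$ and $v$ are not both special, since $3$ does not divide both $n-2$ and $n-k-1$. For $k=3$ we get
\[
\rho(G)\le t^4+\tfrac{13}{16}t^8+t^6<0.775 .
\]
For $k=2$, the condition $u,v\in R$ forces the other neighbor of $u$ into $R$. So Lemma~\ref{lem:path} gives $\ev{u,v\in R}\le t^8$, and $\rho(G)\le t^4+\frac{13}{16}t^6+t^8<0.758$.

\medskip
\noindent\emph{Case 3: $\delta=3$.}
Let $v$ have degree $3$ and neighbors $x,y,z$. Suppose first that $v$ can be chosen special. As $G\ne K_4$, we can name the neighbors so that $\deg z\ge4$ or $z\not\sim x$. Then $\ev{z\in A,\ x\notin A}\le t^9$. Each of the conditions $v\in A$, $v\in R$, $x\in A$, $y\in A$ contributes at most $t^8$, so $\rho(G)\le4t^8+t^9<0.755$.

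Now suppose that no vertex of degree $3$ is special, so that $\ev{u\in A}<0.128$ for all $u$. If two of $x,y,z$ have degree at least $4$, then
\[
\rho(G)\le2\cdot0.128+2t^{10}+t^5<0.770 .
\]
If one of them, say $x$, has $N[x]=N[v]$, then $v\in R$ forces $x\in R$ and saves $6$. Then $\rho(G)\le4\cdot0.128+t^6=0.762$.

Otherwise we can name the neighbors so that $\deg x=\deg y=3$, and $z$ has degree at least $4$ or is adjacent to neither $x$ nor $y$. Then $\ev{z\in A,\ x,y\notin A}\le t^{10}$. The step for $v\in R$ deletes $v$ and puts loops on $x,y,z$. Lemma~\ref{lem:loop} applies to the resulting graph, and therefore
\[
\rho(G)\le3\cdot0.128+t^{10}+0.949\,t^5<0.783 .
\]

\medskip
\noindent\emph{Case 4: $\delta=2$.}
By Example~\ref{ex:cycle} we may assume that $G$ is not a cycle. In each of the following subcases we assume that the earlier ones do not apply.

\smallskip
\noindent\emph{(a) There is a triangle $vyx$ with $\deg v=\deg y=2$.}
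Let $p=\deg x\ge3$. If $A$ misses the triangle, then $v,y\in R$, hence $x\in R$, and this saves $p+4$. For $p\ge4$ we get $\rho(G)\le2t^6+t^{10}+t^8<0.757$. For $p=3$ the graph $G-\{v,y,x\}$ is non-empty and connected, and it is not a triangle because $G\ne B$. So $v$ and $y$ are not special, and $\rho(G)\le\frac{13}{32}+t^8+t^7<0.763$.

\smallskip
\noindent\emph{(b) Some vertex $v$ of degree $2$ is special.}
Then $3\mid n$, so no vertex of degree $3$ is special. Let $x,y$ be the neighbors of $v$, with $\deg x\ge\deg y$. If $\deg y\ge3$, then $\rho(G)\le2t^6+2\cdot0.128=0.756$.

Let $\deg y=2$. Since (a) does not apply, the second neighbor $b$ of $y$ lies in a triangle $bb'b''$ of $G-N[v]$, and we may assume $b'\sim x$. If $v\in R$, then $b'\notin A$, since otherwise $\{v,y\}$ would be a component of $G[R]$. If $y\in A$ and $x\notin A$, then $b\notin A$. In both situations $A$ is determined by an independent set of $G-N[v]$ that avoids a given vertex, so each contributes at most $\frac34t^6=\frac3{16}$.

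Moreover $\ev{x\in A}<0.128$. This is known if $\deg x\ge3$. If $\deg x=2$, then $n=6$ and $G-N[x]$ is the path $ybb''$, which has two basic sets, so $\ev{x\in A}=\frac18$. Altogether $\rho(G)\le\frac14+\frac38+0.128=0.753$.

\smallskip
From now on $\ev{u\in A}\le\frac{13}{64}$ for all $u$ of degree $2$. Choose $v$ of degree $2$ with neighbors $x,y$ such that $p:=\deg x\ge3$. A basic set that misses $N[v]$ satisfies one of the conditions
\[
E:\ v,x\in R,\qquad\qquad E':\ x\in N(A)\text{ and }v,y\in R .
\]
Here $E$ saves $p+3$, and it saves $p+4$ if $x\not\sim y$.

\smallskip
\noindent\emph{(c) $\deg y=2$.}
Then $x\not\sim y$. Let $b$ be the second neighbor of $y$. We have
\[
\rho(G)\le\tfrac{13}{32}+\ev{x\in A,\ y\notin A}+\ev{E}+\ev{E'} .
\]
Condition $E'$ forces $b\in R$, so Lemma~\ref{lem:path} with $K=\{v,y,b\}$ gives $\ev{E'}\le t^{10}$. The condition $x\in A$, $y\notin A$ saves $2p+3$. For $p\ge4$ we obtain $\rho(G)\le\frac{13}{32}+t^{11}+t^8+t^{10}<0.742$.

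Let $p=3$. If $x\in A$ and $y\notin A$, then either $b\in A$ or $y,b\in R$. In both cases we delete the six vertices of $N[x]\cup\{y,b\}$, and in the second case Lemma~\ref{lem:path} applies. So $\ev{x\in A,\ y\notin A}\le t^{12}+t^{14}$. Under $E'$, one of the two neighbors $s\ne v$ of $x$ lies in $A$. Deleting $N[s]\cup\{v,y,b\}$, which has at least six vertices, we get $\ev{E'}\le2t^{14}$ from Lemma~\ref{lem:path}. Hence
\[
\rho(G)\le\tfrac{13}{32}+t^{12}+3t^{14}+t^7<0.7853 .
\]

\smallskip
\noindent\emph{(d) $\deg y\ge3$.}
By symmetry we may assume $p\le\deg y$. If both degrees are $3$ and one of $x,y$ is special, we may also assume that $x$ is special. Lemma~\ref{lem:path} with $K=\{v,y\}$ gives $\ev{E'}\le t^8$. For $p\ge4$ this yields $\rho(G)\le\frac{13}{64}+2t^{10}+t^7+t^8<0.758$.

Let $p=3$. Under $E'$ some neighbor $s\notin\{v,y\}$ of $x$ lies in $A$. By Lemma~\ref{lem:path} with $j\ge5$, each choice of $s$ contributes at most $t^{12}$. Thus we have the following upper bounds.
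\[
\begin{array}{c|ccc}
 &\ev{E}&\ev{E'}&\ev{y\in A,\ x\notin A}\\ \hline
x\not\sim y& t^7&2t^{12}&t^9\\
x\sim y& t^6&t^{12}&t^8
\end{array}
\]
If $x$ is not special, then $\ev{x\in A}$ and $\ev{y\in A}$ are both below $0.128$. The first two columns give
\[
\rho(G)\le\tfrac{13}{64}+2\cdot0.128+t^7+2t^{12}<0.783 .
\]
If $x$ is special, then $\ev{x\in A}+\ev{E}\le2t^8$. The last two columns give
\[
\rho(G)\le\tfrac{13}{64}+2t^8+t^9+2t^{12}<0.769 .\qedhere
\]
\end{proof}

\section{Edge polytopes with the most facets}\label{sec:facets}

Let $f(d)$ be the maximal number of facets of a $d$-dimensional edge polytope. In \cite{TZ} the maximum is taken over connected graphs. We allow all graphs, and the results hold for either convention. If $\dim\PP(G)=d$, we write the number of facets of $\PP(G)$ as $d+1+\varepsilon(G)$. Simplices, including points, have $\varepsilon=0$. By Theorem~\ref{thm:OH},
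\begin{equation}\label{eq:excess}
\varepsilon(G)\le\#\{\text{fundamental sets of }G\}\le\phi(G)-1
\end{equation}
for connected non-bipartite $G$, since the empty set is then basic but not fundamental.

Let $W_d$ be obtained from $H_d$ by adding a vertex $c$ adjacent to all other vertices. For $3\mid d$ this is the windmill of \cite{TZ}. (The count given there omits the two facets that belong to $c$.)

\begin{lemma}\label{lem:lower}
For $d\ge3$ the polytope $\PP(W_d)$ has dimension $d$, and $\varepsilon(W_d)=m(d)$.
\end{lemma}

\begin{proof}
The graph $W_d$ is connected and non-bipartite, and it has $d+1$ vertices. Its fundamental sets are $\{c\}$ and the non-empty basic sets of $H_d$. All $d$ vertices of $H_d$ are regular, and $c$ is regular exactly if the empty set is basic in $H_d$. By Theorem~\ref{thm:OH} there are $1+d+\phi(H_d)$ facets.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\dim\PP(G)=d$. Then $\varepsilon(G)<\frac54\lambda^d$. Moreover, $\varepsilon(G)<\frac54\lambda^{d-1}$ if $G$ is disconnected, and $\varepsilon(G)\le2^{d/2+1}-1$ if $G$ is connected and bipartite.
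\end{lemma}

\begin{proof}
We may assume $d\ge2$. Let $G$ be connected and non-bipartite. For $K_3,K_4,B$ the claim follows from \eqref{eq:excess} and Example~\ref{ex:small}. For all other graphs, Theorem~\ref{thm:connected} gives $\phi(G)\le0.786\,\lambda^{d+1}<\frac54\lambda^d$.

If $G$ is connected and bipartite, then it has $d+2$ vertices. Theorem~\ref{thm:OH}, applied with the smaller color class, shows that there are at most $(d+2)+(2^{d/2+1}-2)$ facets. So $\varepsilon(G)\le2^{d/2+1}-1$. This is less than $\frac54\lambda^d$, by inspection for $d\le4$, and because $2^{d/6}>\frac85$ for $d\ge5$.

If $G$ is the disjoint union of $G_1$ and $G_2$, then $\PP(G)$ is the join of $\PP(G_1)$ and $\PP(G_2)$. If their dimensions are $d_1\ge d_2$, then $d=d_1+d_2+1$ and $\varepsilon(G)=\varepsilon(G_1)+\varepsilon(G_2)$. We use induction. If $d_2\le1$, then $\varepsilon(G)=\varepsilon(G_1)<\frac54\lambda^{d-1}$. Otherwise $\varepsilon(G)<\frac52\lambda^{d_1}<\frac54\lambda^{d_1+2}\le\frac54\lambda^{d-1}$.
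\end{proof}

For the exact result we treat large and small maximum degree separately.

\begin{lemma}\label{lem:large}
Let $G\not\cong W_d$ be a connected non-bipartite simple graph on $d+1$ vertices that has a vertex of degree at least $30$. Then $\varepsilon(G)<m(d)$.
\end{lemma}

\begin{proof}
Let $\deg v\ge30$. By \eqref{eq:save}, the number of basic sets with $v\in A$ or $v\in R$ is at most
\[
(t^{62}+t^{32})\lambda^{d+1}=(2^{-20}+2^{-10})\lambda^d<0.001\,\lambda^d .
\]
By \eqref{eq:excess} it suffices to show that at most $m(d)-0.001\,\lambda^d$ fundamental sets have $v\in N(A)$. These sets are basic in $G-v$. So Corollary~\ref{cor:stable} finishes the proof unless $G-v\cong H_d$.

In that case some vertex $x\ne v$ is not adjacent to $v$. A fundamental set with $v\in N(A)$ cannot contain $x$. Indeed, the clique of $G-v$ containing $x$ would be a component of the bipartite graph between $A$ and $N(A)$, and this component misses $v$. At least one fifth of the basic sets of $H_d$ contain $x$. So at most $\frac45m(d)$ sets remain, which is enough by \eqref{eq:m}.
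\end{proof}

\begin{lemma}\label{lem:small}
A connected simple graph $G$ with at least $10^5$ vertices and maximum degree at most $29$ has $\rho(G)<0.48$.
\end{lemma}

\begin{proof}
A \emph{claw} is a subgraph isomorphic to $K_{1,3}$, not necessarily induced, all of whose vertices are plain. Put $\kappa=t+t^8<0.9512$. We claim that every graph with $s$ disjoint claws has $\rho\le\kappa^s$. For $s=0$ this is Theorem~\ref{thm:loops}. Otherwise let $v$ be the center of one of the claws. By induction, $\ev{v\notin A}\le t\kappa^{s-1}$. If $N[v]$ meets exactly $j$ of the other claws, then
\[
\ev{v\in A}\le t^{8+2j}\kappa^{s-1-j}\le t^8\kappa^{s-1}.
\]
This proves the claim.

As $\kappa^{15}<0.48$, we may assume that a maximal family of disjoint claws in $G$ has at most $14$ members. Let $X$ be the set of their vertices. We show that $G$ contains a path $P=x_1\dots x_{22}$ whose vertices have degree at most $2$ in $G$. This is clear if $X=\emptyset$. Otherwise $|X|\le56$ and $|N(X)|\le56\cdot29=1624$. The graph $G-X$ has maximum degree at most $2$, so all vertices outside $N[X]$ have degree at most $2$ in $G$. Since $G$ is connected, each component of $G-N[X]$ is a path that sends an edge to $N(X)$. There are at most $2\cdot1624$ such edges. As $56+1624+21\cdot3248<10^5$, some component has at least $22$ vertices.

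If $A$ is basic, then consecutive elements of $A\cap P$ are at distance $2$ or $3$ along $P$, because a larger gap would contain a path component of $G[R]$. The number $g(r)$ of compositions of $r$ into parts $2$ and $3$ satisfies $g(r)=g(r-2)+g(r-3)$, and so $g(r)\le(4/3)^r$. Hence the number of possibilities for $A\cap P$ is at most
\[
1+\sum_{r=0}^{21}(22-r)(4/3)^r\le1+12\,(4/3)^{22}<6800 .
\]
Each of them determines, for $x_2,\dots,x_{21}$, whether the vertex lies in $A$, $N(A)$ or $R$. It also allows us to delete or loop each of $x_1$ and $x_{22}$. So it saves $42$, and $\rho(G)\le6800\cdot2^{-14}<0.42$.
\end{proof}

Together these lemmas give our main result.

\begin{theorem}\label{thm:main}
For all $d\ge3$,
\[
m(d)+d+1\ \le\ f(d)\ <\ \tfrac54\,4^{d/3}+d+1 .
\]
For all $d\ge10^5$ we have $f(d)=m(d)+d+1$, and $W_d$ is, up to isomorphism, the only graph whose edge polytope has dimension $d$ and $f(d)$ facets.
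\end{theorem}

\begin{proof}
The inequalities are Lemmas~\ref{lem:lower} and~\ref{lem:upper}. Let $\dim\PP(G)=d\ge10^5$ and $G\not\cong W_d$. We must show that $\varepsilon(G)<m(d)$. If $G$ is disconnected or bipartite, this follows from Lemma~\ref{lem:upper} and \eqref{eq:m}. Otherwise $G$ has $d+1$ vertices. If one of them has degree at least $30$, we apply Lemma~\ref{lem:large}. If not, then \eqref{eq:excess}, Lemma~\ref{lem:small} and \eqref{eq:m} give
\[
\varepsilon(G)<0.48\,\lambda^{d+1}<5t^{10}\lambda^{d+1}\le m(d).\qedhere
\]
\end{proof}

\begin{remark*}
The formula for $f(d)$ does not hold for all $d\ge3$. Replace the vertices of $C_5$ by cliques of sizes $s_1,\dots,s_5$, joining consecutive cliques completely. With indices modulo $5$, the fundamental sets are the $\sum s_is_{i+2}$ non-adjacent pairs, and the single vertices in those cliques $i$ for which $s_{i+2}+s_{i+3}\ge3$. For the sizes $(2,1,1,1,1)$ and $(1,2,1,2,2)$ all vertices are regular, and we obtain
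\[
f(5)\ge7+2+6=15>m(5)+6,\qquad f(7)\ge13+8+8=29>m(7)+8 .
\]
We have not optimized the threshold $10^5$, and we do not know whether $5$ and $7$ are the only exceptions.
\end{remark*}

\section*{Appendix: Graphs with loops}

We now prove the inequality behind \eqref{eq:save}. The proof uses only Example~\ref{ex:cycle} and Lemma~\ref{lem:step}. The inequality is tight for a triangle, and for an edge with a loop at one end.

\begin{theorem}\label{thm:loops}
A graph $G$ with $a$ plain and $\ell$ looped vertices has at most $2^{(2a+\ell)/3}$ basic sets. That is, $\rho(G)\le1$.
\end{theorem}

\begin{proof}
We use induction on $w(G)$, starting from the empty graph. By Lemma~\ref{lem:step}, a condition that saves $k\ge1$ contributes at most $t^k$. An isolated plain vertex always lies in $A$, and a looped vertex without plain neighbors always lies in $R$. So we may assume that there are no such vertices. We make three further reductions.

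\smallskip
\noindent(i) \emph{Every plain vertex $v$ has $D(v)\le4$.}
Otherwise the conditions $v\in A$ and $v\notin A$ give $\rho(G)\le t^7+t<0.993$.

\smallskip
\noindent(ii) \emph{No plain vertex $x$ has a looped vertex $u$ as its only neighbor.}
Otherwise $x\in A$ or $x,u\in R$. Both save $3$, and $2t^3=1$.

\smallskip
\noindent(iii) \emph{Every looped vertex $u$ has at least two plain neighbors.}
Suppose that $x$ is the only one. If $x$ has no plain neighbor, then again $x\in A$ or $x,u\in R$, and both save $3$. If $x$ has a plain neighbor, then $x\in A$ saves $5$. The alternative $u\in R$ saves $2$, and $t^5+t^2<0.945$.

\smallskip
Suppose that no two plain vertices are adjacent. Then a basic set $A$ consists exactly of the plain vertices all of whose neighbors lie in $N(A)$. So $A$ is determined by $N(A)$, which is a set of looped vertices. Thus $\phi(G)\le2^{\min\{a,\ell\}}\le2^{(2a+\ell)/3}$.

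We may therefore choose a component $C$, with $p\ge2$ vertices, of the subgraph induced by the plain vertices. By (i), $C$ is a cycle or a path, and its vertices of degree $2$ have no looped neighbors. If $C$ is a cycle, then it is a component of $G$, and we are done by Example~\ref{ex:cycle} and induction. So let $C=x_1\dots x_p$ be a path. Let $b$ and $b'$ be the numbers of looped neighbors of $x_1$ and $x_p$. By (i), both are at most $2$.

\medskip
\noindent\emph{Case 1: $p\ge3$.}
The condition $x_1\in A$ saves $4+b$, and $x_2\in A$ saves $6$. If neither holds, then $x_1\in R$, which saves $3$. For $b=2$ we get $\rho(G)\le2t^6+t^3=1$. For $b=0$, the condition $x_1\in R$ forces $x_2\in R$ and saves $5$, so $\rho(G)\le t^4+t^6+t^5<0.962$.

By symmetry, it remains to treat $b=b'=1$. Let $u$ be the looped neighbor of $x_1$, and let $i$ be the least index with $x_i\in A$. If $i\ge3$, then $x_1,\dots,x_{i-2}\in R$ and $x_{i-1}\notin R$, which forces $u\in R$. For $i<p$ we delete $u,x_1,\dots,x_{i+1}$ and save $2i+3$. For $i=p$ we delete $C$, $u$, and the looped neighbor of $x_p$, which lies in $N(A)$ and so differs from $u$. This saves $2p+2$. If $A$ misses $C$, then $C\subseteq R$, which saves $2p$. Hence
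\[
\rho(G)\le t^5+t^6+\sum_{i=3}^{p-1}t^{2i+3}+t^{2p+2}+t^{2p}.
\]
For $p=3$ this is less than $0.973$. When $p$ grows by one, it changes by $t^{2p}(t^3+t^4-1)<0$.

\medskip
\noindent\emph{Case 2: $p=2$.}
Let $U$ be the set of looped neighbors of $C$. We have
\[
\rho(G)\le t^{4+b}+t^{4+b'}+\ev{C\subseteq R},
\]
and $C\subseteq R$ forces some vertex of $U$ into $R$.

If $b+b'\ge3$, then $\rho(G)\le t^5+t^6+t^4<0.962$. If $U=\emptyset$, then $\rho(G)\le2t^4<1$. Let $U=\{u\}$. If $b=b'=1$, then $\rho(G)\le3t^5<0.945$. If $b+b'=1$, then $u$ has a plain neighbor outside $C$ by (iii). So $C\cup\{u\}\subseteq R$ saves $6$, and $\rho(G)\le t^4+t^5+t^6<0.962$.

We are left with $U=\{u,u'\}$ and $b+b'=2$. Here $t^{4+b}+t^{4+b'}\le t^4+t^6<0.65$, so it suffices to show that $\ev{C\subseteq R}\le0.35$. Let $u$ and $u'$ have $c$ and $c'$ plain neighbors outside $C$, where $c\le c'$. By (iii), $c\ge1$. The condition $C\cup\{u\}\subseteq R$ saves $5+c$. The only alternative is
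\[
C\cup\{u'\}\subseteq R\quad\text{and}\quad u\in N(A),
\]
which saves $6+c$. For $c\ge3$ we get $\ev{C\subseteq R}\le t^8+t^9<0.35$.

For $c\le2$ we refine the step for the alternative. Some plain neighbor of $u$ lies in $A$, and it is outside $C$ and not adjacent to $u'$. There are at most $c$ candidates, say $s_1$ and possibly $s_2$. They are still plain after the step. By (ii), each has a neighbor other than $u$, and this neighbor is not in $C\cup U$. So $s_1\in A$ saves a further $3$. The condition $s_2\in A$, $s_1\notin A$ saves a further $4$. Indeed, besides deleting $s_2$, we either delete $s_1$, or put a loop on $s_1$ and delete another neighbor of $s_2$. Therefore
\[
\ev{C\subseteq R}\le
\begin{cases}
t^6+t^{10}<0.3493&\text{if }c=1,\\
t^7+t^{11}+t^{12}<0.3397&\text{if }c=2.
\end{cases}
\]
This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} I.~B\'ar\'any and A.~P\'or, \emph{On 0-1 polytopes with many facets}, Adv. Math. \textbf{161} (2001), 209--228.

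\bibitem{FGK} F.~V. Fomin, F.~Grandoni, and D.~Kratsch, \emph{A measure \& conquer approach for the analysis of exact algorithms}, J. ACM \textbf{56} (2009), Article 25.

\bibitem{Fur} Z.~F\"uredi, \emph{The number of maximal independent sets in connected graphs}, J. Graph Theory \textbf{11} (1987), 463--470.

\bibitem{GGG} J.~R. Griggs, C.~M. Grinstead, and D.~R. Guichard, \emph{The number of maximal independent sets in a connected graph}, Discrete Math. \textbf{68} (1988), 211--220.

\bibitem{HMOS} T.~Hibi, A.~Mori, H.~Ohsugi, and A.~Shikama, \emph{The number of edges of the edge polytope of a finite simple graph}, Ars Math. Contemp. \textbf{10} (2016), 323--332.

\bibitem{MM} J.~W. Moon and L.~Moser, \emph{On cliques in graphs}, Israel J. Math. \textbf{3} (1965), 23--28.

\bibitem{NT} G.~L. Nemhauser and L.~E. Trotter, Jr., \emph{Properties of vertex packing and independence system polyhedra}, Math. Programming \textbf{6} (1974), 48--61.

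\bibitem{OH} H.~Ohsugi and T.~Hibi, \emph{Normal polytopes arising from finite graphs}, J. Algebra \textbf{207} (1998), 409--426.

\bibitem{TZ} T.~Tran and G.~M. Ziegler, \emph{Extremal edge polytopes}, Electron. J. Combin. \textbf{21}(2) (2014), \#P2.57; arXiv:1307.6708.

\bibitem{Ulb} M.~Ulbricht, \emph{On the maximal number of complete extensions in abstract argumentation frameworks}, Proc. 18th Int. Conf. on Principles of Knowledge Representation and Reasoning (KR 2021), 707--711.

\bibitem{Vil} R.~H. Villarreal, \emph{On the equations of the edge cone of a graph and some applications}, Manuscripta Math. \textbf{97} (1998), 309--317.

\bibitem{Wood} D.~R. Wood, \emph{On the number of maximal independent sets in a graph}, Discrete Math. Theor. Comput. Sci. \textbf{13}(3) (2011), 17--20.

\end{thebibliography}

\end{document}
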